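\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
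\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}

\title{On the Large Sieve for Siegel Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the large sieve problem for the Fourier coefficients of Siegel cusp forms of any degree $n$, uniformly in the weight $k$ and the level $q$. When the coefficients are ordered by trace, we prove the optimal inequality with no $\epsilon$-loss, and asymptotic orthogonality up to trace $o(kq)$. When they are ordered by determinant, the expected inequality is false for every $n \geq 2$, and we determine the true exponent for sums of every length. The proofs use no Kloosterman sums. They rest on counting Lagrangian sublattices of a symplectic lattice, uniformly in the shape of the lattice.
\end{abstract}

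\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Large Sieve and Its Higher Rank Analogues}

Let $\cB$ be a finite orthonormal set of automorphic forms. Let $\rho_F(T)$ be the Fourier coefficients of $F \in \cB$, scaled so that $\sum_F |\rho_F(T)|^2$ is expected to be close to $1$. For a finite set $\cS$ of indices, the \emph{large sieve problem} asks for the least constant $\Delta(\cS)$ such that
\begin{equation} \label{eq:LS}
\sum_{F \in \cB} \Big| \sum_{T \in \cS} b_T \rho_F(T) \Big|^2 \leq \Delta(\cS) \sum_{T \in \cS} |b_T|^2
\end{equation}
for all complex numbers $b_T$. This constant is the top eigenvalue of a Gram matrix of rank at most $|\cB|$, whose diagonal entries should be about $1$. One therefore cannot hope for a bound better than $1+|\cS|/|\cB|$, and an inequality of that strength is called \emph{optimal}.

The model case is that of cusp forms for $\Gamma_0(q) \subset \SL_2(\Z)$. There the optimal inequality is due to Deshouillers--Iwaniec \cite{DI82}, and an asymptotic form for short sums is due to Duke--Friedlander--Iwaniec \cite{DFI94}; see also \cite[Chapter 7]{IK04}. Such orthogonality is not automatic. Unexpected terms were found for $\Gamma_1(q)$ by Iwaniec--Li \cite{IL07}, and for cubic and quartic characters by Dunn--Radziwi{\l}{\l} \cite{DR24} and de Faveri--Dunn--Hoffstein \cite{FDH26}.

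In higher rank the problem has two versions. The first concerns Hecke eigenvalues on $\GL_n$. It has been studied, among others, by Duke--Kowalski \cite{DK00}, Venkatesh \cite{Ve06}, Blomer--Buttcane \cite{BB19}, Thorner--Zaman \cite{TZ21} and Young \cite{Yo22}.

The second concerns Siegel cusp forms of degree $n$. Their Fourier coefficients are indexed by classes of quadratic forms, and are not Hecke eigenvalues when $n \geq 2$. In degree two the available tool is Kitaoka's formula \cite{Ki84}. Kowalski--Saha--Tsimerman \cite{KST12} used it to prove quantitative orthogonality for individual pairs of indices, and Blomer \cite{Bl19} and Felber \cite{Fe23} used it to evaluate particular moments. In general degree, orthogonality for two fixed indices is known in the limit of large weight \cite{KST11} or large level \cite{KL19}, and Poincar\'e series have been studied uniformly in the weight by Das \cite{Da24}. For one fixed form, the mean square of the coefficients is given by the Rankin--Selberg method \cite{BR88}. To our knowledge the size of $\Delta(\cS)$ has remained unknown in every degree $n \geq 2$, in both the weight and the level aspect. We determine it for the two standard orderings of the indices.

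\subsection{Main Results}

Let $S_k(q,\chi)$ be the space of Siegel cusp forms of degree $n$, integral weight $k \geq n+1$ and character $\chi$ modulo $q$ for $\Gamma_0(q) \subset \Sp_{2n}(\Z)$. Let $\cB$ be an orthonormal basis of it. Throughout we put
$$ d := \frac{n(n+1)}{2}, \qquad \ell := k - \frac{n+1}{2}, \qquad K := kq. $$
Let $\cT$ be a set of representatives of the $\GL_n(\Z)$-classes of positive definite half-integral $n \times n$ matrices, each of least trace in its class. For $F(Z) = \sum_T a_F(T) e(\tr TZ)$ we set
\begin{equation} \label{eq:rho}
\rho_F(T) := \left( \frac{2\, \Gamma_n(\ell)}{|\Aut(T)| \det(4\pi T)^{\ell}} \right)^{1/2} a_F(T), \qquad \Gamma_n(\ell) := \pi^{\frac{n(n-1)}{4}} \prod_{i=0}^{n-1} \Gamma\left( \ell - \tfrac{i}{2} \right),
\end{equation}
where $\Aut(T) \subset \GL_n(\Z)$ is the stabilizer of $T$. For $n=1$ this is the normalization in Petersson's formula. With $\Delta(\cS)$ as in \eqref{eq:LS} we write
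$$ \Delta_{\tr}(N) := \Delta(\{ T \in \cT : \tr T \leq N \}), \qquad \Delta_{\det}(D) := \Delta(\{ T \in \cT : \det T \leq D \}). $$
These two index sets have $\asymp N^d$ and $\asymp D^{(n+1)/2}$ elements, while the expected size of $\cB$ is $K^{d+o(1)}$.

Our upper bounds hold for all $k \geq n+1$. The lower bounds require enough cusp forms to exist, and for them we assume
\begin{equation} \label{eq:H}
k \geq n+d+1, \qquad \chi(-1) = (-1)^k.
\end{equation}

\subsubsection{Ordering by Trace}

For this ordering the optimal inequality holds in every degree.

\begin{theorem} \label{thm:Trace}
Let $n \geq 1$.

\noindent (1) For all $k \geq n+1$, all $q$ and $\chi$, and all $N>0$ we have
$$ \Delta_{\tr}(N) \ll_n \left( 1 + \frac{N}{kq} \right)^{n(n+1)/2}. $$

\noindent (2) Assume \eqref{eq:H}, that $K$ is large enough in terms of $n$, and that $N \geq n$. Then
$$ \Delta_{\tr}(N) \gg_{n,\epsilon} (KN)^{-\epsilon} (1+N/K)^{d}. $$
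\end{theorem}

\subsubsection{Orthogonality}

When $N$ is small compared with $kq$, the inequality becomes an asymptotic formula.

\begin{theorem} \label{thm:Orth}
Assume \eqref{eq:H} and $N \leq K$. For all complex numbers $b_T$, indexed by the $T \in \cT$ with $\tr T \leq N$, we have
$$ \sum_{F \in \cB} \Big| \sum_{T} b_T \rho_F(T) \Big|^2 = \left( 1 + O_n\left( (N/K)^{\frac{d+1}{2}} \right) \right) \sum_T |b_T|^2. $$
\end{theorem}

\begin{corollary} \label{cor:Interp}
There is $c = c(n) > 0$ such that, under \eqref{eq:H}, the coefficients $a_F(T)$ with $T \in \cT$ and $\tr T \leq c\,kq$ of a form $F \in S_k(q,\chi)$ can be prescribed arbitrarily. Equivalently, the Poincar\'e series attached to these $T$ are linearly independent.
\end{corollary}

\begin{remark}
For $q=1$ the space has dimension $O_n(k^d)$. So the range in Corollary \ref{cor:Interp} is best possible up to the value of $c$. Earlier non-vanishing results for individual Siegel--Poincar\'e series can be found in \cite{DS12}.
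\end{remark}

\subsubsection{Ordering by Determinant}

This is the ordering that occurs in Koecher--Maass series and in Rankin--Selberg convolutions. An optimal inequality would bound $\Delta_{\det}(D)$ by about $1+D^{(n+1)/2}K^{-d}$. The truth involves two more terms. Put
\begin{equation} \label{eq:Psi}
\Psi(K,D) := 1 + \frac{D}{K} + \frac{D^{(n+2)/4}}{K^{n/2}} + \frac{D^{(n+1)/2}}{K^{n(n+1)/2}}.
\end{equation}

\begin{theorem} \label{thm:Det}
Let $n \geq 2$ and $D \geq 1$.

\noindent (1) For all $k \geq n+1$ and all $q$ and $\chi$ we have $\Delta_{\det}(D) \ll_{n,\epsilon} D^{\epsilon}\, \Psi(kq,D)$.

\noindent (2) Assume \eqref{eq:H}, and that $K$ is large enough in terms of $n$. Then $\Delta_{\det}(D) \gg_{n,\epsilon} (KD)^{-\epsilon}\, \Psi(kq,D)$.
\end{theorem}

\begin{remark}
The four terms of \eqref{eq:Psi} dominate in the ranges $D \leq K$, $K \leq D \leq K^2$, $K^2 \leq D \leq K^{2n}$ and $D \geq K^{2n}$ respectively. So for any $\eta>0$ the optimal inequality fails by a power of $K$ throughout $K^{1+\eta} \leq D \leq K^{2n-\eta}$. At $D = K^n$, where there are about as many indices as forms, it fails by the factor $K^{n^2/4}$. For $n=2$ the two middle terms coincide, and $\Psi(K,D) \asymp 1 + D/K + D^{3/2}/K^3$.
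\end{remark}

\begin{remark}
By duality, Theorem \ref{thm:Det} is a mean square estimate that is uniform over all cusp forms. In particular the bound of Rankin--Selberg strength
$$ \sum_{T \in \cT,\ \det T \leq D} |\rho_F(T)|^2 \ll_{n,\epsilon} D^{\frac{n+1}{2}+\epsilon} K^{-d} \|F\|^2 $$
holds for every $F \in S_k(q,\chi)$ once $D \geq K^{2n}$, and the exponent $2n$ cannot be lowered. Our extremal forms are Poincar\'e series. We make no claim of sharpness for individual Hecke eigenforms.
\end{remark}

\begin{remark}
In degree one, the idea of bounding a mean square of Fourier coefficients by counting how often a horizontal strip covers the modular curve is classical; see Iwaniec \cite[Chapter 3]{Iw02}. Duke \cite{Du95} combined it with duality to obtain a large sieve inequality (see also \cite[Proposition 10.4]{Da24}), and Venkatesh \cite{Ve06} used a related geometric argument on $\GL_n$. We follow this strategy. The new inputs are the uniform counts of Propositions \ref{prop:Spacing} and \ref{prop:DetCount}, the matching constructions of Proposition \ref{prop:Families}, and the uniform bound for the mass in the cusps in Proposition \ref{prop:Cusp}.
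\end{remark}

\subsection{Notation and Convention}

\subsubsection{General Notation}

Vectors are rows, $A^t$ is the transpose of $A$, and $e(z) = e^{2\pi i z}$. Implied constants may depend on $n$, on $\epsilon$, and on any parameter shown as a subscript. They never depend on $k$, $q$ or $\chi$.

Let $\cP_n \subset \Sym_n(\R)$ be the cone of positive definite matrices. For such matrices the relations $\leq$, $\ll$ and $\asymp$ refer to the associated quadratic forms. For $G \in \cP_n$ put
$$ \tau(G) := \min_{U \in \GL_n(\Z)} \tr(UGU^t), \qquad \delta(G) := (\det G)^{1/n}. $$
Both functions are $\GL_n(\Z)$-invariant, increasing, and homogeneous of degree one. The letter $h$ denotes either of them.

\subsubsection{Modular Setting} \label{sec:Mod}

Let $\HH = \{ Z = X+iY : X \in \Sym_n(\R),\ Y \in \cP_n \}$, with the invariant measure $\ud\mu = (\det Y)^{-n-1} \ud X \ud Y$. Let $\Gamma = \Sp_{2n}(\Z)$, and write its elements as $\gamma = \left( \begin{smallmatrix} A_\gamma & B_\gamma \\ C_\gamma & D_\gamma \end{smallmatrix} \right)$. The subgroups $\Gamma_\infty$, $\Gamma_0(q)$ and $\Gamma^0(q)$ are defined by $C_\gamma = 0$, $C_\gamma \equiv 0 \bmod q$ and $B_\gamma \equiv 0 \bmod q$ respectively. We put $\Gamma^0_\infty := \Gamma_\infty \cap \Gamma^0(q)$. A form $F \in S_k(q,\chi)$ satisfies
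$$ F(\gamma Z) = \chi(\det D_\gamma) \det(C_\gamma Z + D_\gamma)^k F(Z) \quad (\gamma \in \Gamma_0(q)), \qquad \|F\|^2 := \int_{\Gamma_0(q) \backslash \HH} |F|^2 (\det Y)^k \ud\mu. $$
It is convenient to rescale. We set
$$ F^{\flat}(Z) := q^{-nk/2} F(Z/q), \qquad \Phi_F(Z) := |F^{\flat}(Z)|^2 (\det Y)^k. $$
The map $F \mapsto F^{\flat}$ is an isometry onto the space of cusp forms with the same transformation law under $\Gamma^0(q)$. In particular $\|F\|^2 = \int_{\Gamma^0(q) \backslash \HH} \Phi_F \ud\mu$.

\subsubsection{Lattice Setting} \label{sec:Lat}

Write vectors of $\R^{2n}$ as $v = (v_1,v_2)$ with $v_i \in \R^n$, and let $\omega(v,v') = v_1 v_2'^t - v_2 v_1'^t$. For $Z \in \HH$, the map $v \mapsto (v_1Z+v_2)Y^{-1/2}$ identifies $\R^{2n}$ with $\C^n$, and identifies $\omega$ with the imaginary part of the standard Hermitian product. The resulting norm is
$$ |v|_Z^2 = v_1 Y v_1^t + (v_1X+v_2) Y^{-1} (v_1X+v_2)^t. $$
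It satisfies $|v|_{\gamma Z} = |v\gamma|_Z$ and $|\omega(v,v')| \leq |v|_Z |v'|_Z$. The \emph{height} of $Z$ is the $\Gamma$-invariant function
$$ H(Z) := \max_{0 \neq v \in \Z^{2n}} |v|_Z^{-2}. $$

Let $\cL$ be the set of \emph{Lagrangian sublattices}, that is, of primitive sublattices of $\Z^{2n}$ of rank $n$ on which $\omega$ vanishes. Let $G_Z(L) \in \cP_n$ be the Gram matrix of $L$ for $|\cdot|_Z$, which is defined up to $\GL_n(\Z)$. Sending $\gamma$ to the lattice $L_\gamma$ spanned by the rows of $(C_\gamma\ D_\gamma)$ gives a bijection $\Gamma_\infty \backslash \Gamma \to \cL$, and
\begin{equation} \label{eq:Gram}
G_Z(L_\gamma) = (\im \gamma Z)^{-1}, \qquad \det G_Z(L_\gamma) = \frac{|\det(C_\gamma Z + D_\gamma)|^2}{\det Y}.
\end{equation}
Under this bijection $\Gamma^0_\infty \backslash \Gamma^0(q)$ corresponds to
$$ \cL_q := \{ L_\gamma : (\det D_\gamma, q) = 1 \}. $$
Indeed, if $D_\gamma$ is invertible modulo $q$, then $B_\gamma D_\gamma^{-1}$ is symmetric modulo $q$, and can be made to vanish by multiplying $\gamma$ on the left by a translation. Our counting functions are
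$$ E_q^h(Z;r) := \# \{ L \in \cL_q : h(G_Z(L)) \leq r \}. $$
They are $\Gamma^0(q)$-invariant in $Z$, and $E_q^h \leq E_1^h$.

\section{Technicality with the Wishart Measure}

Let $k \geq n+1$. Let $W$ be a random element of $\cP_n$ with the Wishart density
$$ \Gamma_n(\ell)^{-1} e^{-\tr W} (\det W)^{k-n-1} \ud W, $$
and put $V := W/(4\pi k)$. We write $\PP$ and $\EE$ for probability and expectation. The extreme eigenvalues of $V$ satisfy tail bounds that are uniform in $k$.

\begin{lemma} \label{lem:Wishart}
Let $x>0$.

\noindent (1) For every integer $1 \leq m \leq k-n$ we have $\PP(\lambda_{\min}(V) \leq x) \ll_m x^m$.

\noindent (2) For every $A>0$ we have $\PP(\lambda_{\max}(V) \geq x) \ll_A (1+x)^{-A}$.
\end{lemma}
\begin{proof}
(1) Let $w := 1/(W^{-1})_{11}$, and let $W'$ be the lower right block of $W$ of size $n-1$. Then $\det W = w \det W'$, and $W_{11}-w$ depends only on the entries of $W$ other than $W_{11}$. Hence $w$ has the Gamma distribution of shape $a := k-n$. For $1 \leq m \leq a$ we get
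$$ \PP(w \leq z) = e^{-z} \sum_{i \geq a} \frac{z^i}{i!} \leq \frac{(a-m)!}{a!} z^m \ll_m (z/k)^m, $$
because $a \geq k/(n+1)$. The same holds for each $1/(W^{-1})_{ii}$. If $\lambda_{\min}(V) \leq x$, then $\tr V^{-1} \geq 1/x$, so that $1/(W^{-1})_{ii} \leq 4\pi k n x$ for some $i$. This proves (1).

\noindent (2) By homogeneity $\tr W$ has the Gamma distribution of shape $n\ell$. So $\EE (\tr V)^A \ll_A 1$, and Markov's inequality applies.
\end{proof}

By the lemma we can fix a constant $\kappa = \kappa(n) \geq 1$ such that
\begin{equation} \label{eq:kappa}
\PP\left( \kappa^{-1} 1_n \leq V \leq \kappa 1_n \right) \geq \tfrac12 \qquad \text{for all } k \geq n+1.
\end{equation}

\section{Lagrangian Sublattices}

This section uses only the lattice setting of \S \ref{sec:Lat}.

\subsection{Spacing}

Lagrangian sublattices with short bases repel each other, as Farey fractions do. The point of the next bound is that it does not depend on $Z$.

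\begin{proposition} \label{prop:Spacing}
For all $Z \in \HH$ and $r>0$ we have $E_1^{\tau}(Z;r) \ll (1+r)^d$. Moreover, at most one $L \in \cL$ satisfies $\tau(G_Z(L)) < 1$.
\end{proposition}
\begin{proof}
Let $L \neq L'$ be counted by $E_1^\tau(Z;r)$. Each has a basis of vectors of length at most $\sqrt r$. Since $L \otimes \R$ is its own $\omega$-orthogonal, there are vectors $v \in L$ and $v' \in L'$ in these bases with $\omega(v,v') \neq 0$. This number is an integer, so $1 \leq |v|_Z |v'|_Z \leq r$. The second assertion follows.

Identify $\R^{2n}$ with $\C^n$ by means of $Z$. Let $\pi$ and $\pi'$ be the real orthogonal projections onto $L \otimes \R$ and $L' \otimes \R$. As $\omega(v,\pi v') = 0$, we have
$$ 1 \leq |\omega(v, (\pi'-\pi)v')| \leq r \, \| \pi - \pi' \|. $$
The projections onto the Lagrangian subspaces of $\C^n$ form a compact submanifold $\mathrm{U}(n)/\mathrm{O}(n)$ of $\mathrm{End}_{\R}(\C^n)$. It has dimension $d$ and does not depend on $Z$. A $1/r$-separated subset of it has $O((1+r)^d)$ points.
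\end{proof}

\subsection{Coordinates}

We recall Siegel's parametrization of $\cL$; compare \cite{Ma71}. For each subspace $\mathcal V \subset \Q^n$ of dimension $j$, fix a $j \times n$ matrix $Q$ whose rows are a basis of $\mathcal V \cap \Z^n$. For a rational matrix $R$ with $j$ rows, let
$$ \nu(R) := [\Z^j : \{ x \in \Z^j : xR \text{ is integral} \}]. $$
This is the order of the group generated by the rows of $R$ modulo integral vectors.

\begin{lemma} \label{lem:Coord}
The elements of $\cL$ correspond bijectively to the pairs $(\mathcal V, R)$ with $R \in \Sym_j(\Q)$, $j = \dim \mathcal V$, by
$$ L(Q,R) := \{ (xQ, v_2) : x \in \Z^j,\ v_2 \in \Z^n,\ v_2 Q^t = xR \}. $$
We have
\begin{equation} \label{eq:DetG}
\det G_Z(L(Q,R)) = \frac{\nu(R)^2 \, |\det(QZQ^t+R)|^2}{\det Y},
\end{equation}
and $L(Q,R) \in \cL_q$ if and only if the integer $\nu(R) \det R$ is prime to $q$.
\end{lemma}
\begin{proof}
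Given $L$, let $\mathcal V$ be the projection of $L \otimes \Q$ to the first $n$ coordinates. The kernel of this projection is $0 \oplus \mathcal V^{\perp}$. So for $(xQ,v_2) \in L \otimes \Q$ the vector $v_2Q^t$ is a linear function $xR$ of $x$. The vanishing of $\omega$ on $L$ says that $R$ is symmetric. This gives the bijection.

For the other assertions we may act by $\GL_n(\Z) \subset \Gamma_\infty$ and assume $Q = (1_j\ 0)$. Let the rows of $C_1$ be a basis of $\{ x \in \Z^j : xR \in \Z^j\}$, so that $|\det C_1| = \nu(R)$. Then $L(Q,R) = L_\gamma$ with $C_\gamma = \diag(C_1,0)$ and $D_\gamma = \diag(C_1R, 1_{n-j})$. Now apply \eqref{eq:Gram}.
\end{proof}

\subsection{Two Zeta Functions}

We estimate the sums over $R$ and over $\mathcal V$ separately. Both estimates are elementary versions of the Gindikin--Karpelevich computation of the constant term of an Eisenstein series. The use of Eisenstein series to count points on flag varieties goes back to Franke--Manin--Tschinkel \cite{FMT89}.

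\begin{lemma} \label{lem:RSum}
Let $1 \leq j \leq n$ and $s > (j+1)/2$. Let $M \in \cP_j$ satisfy $xMx^t \geq 1$ for all non-zero $x \in \Z^j$. Then
$$ \sum_{R \in \Sym_j(\Q)} \nu(R)^{-2s} |\det(iM+R)|^{-2s} \ll_s (\det M)^{\frac{j+1}{2}-2s}. $$
\end{lemma}
\begin{proof}
Both sides are $\GL_j(\Z)$-invariant, so we may take $M$ Minkowski reduced. Then $M \gg 1_j$, and $\|(iM+X)^{-1}\| \leq \|M^{-1}\| \ll 1$ for every real symmetric $X$. Hence $|\det(iM+X)|$ changes by a bounded factor when $X$ changes by a bounded amount. Since $\nu(R)$ depends only on $R$ modulo $\Sym_j(\Z)$, the left hand side is
$$ \asymp_s \sum_{R \bmod 1} \nu(R)^{-2s} \int_{\Sym_j(\R)} |\det(iM+X)|^{-2s} \ud X. $$
The substitution $X \mapsto M^{1/2}XM^{1/2}$ shows that this equals $(\det M)^{(j+1)/2-2s}$ times its value at $M=1_j$. At $M=1_j$ the original sum is part of Siegel's Eisenstein series $\sum_\gamma |\det(iC_\gamma+D_\gamma)|^{-2s}$ of degree $j$, which converges for $2s>j+1$ (see \cite{Ma71} or \cite[\S 5]{Kl90}).
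\end{proof}

We sort the subspaces $\mathcal V$ into Schubert cells. Let $I = \{ i_1 < \dots < i_j \} \subset \{1,\dots,n\}$. Say that $\mathcal V$ has \emph{type} $I$ if its reduced row echelon basis has its pivots in the columns $I$. The free entries of row $a$ then lie in the columns $l \notin I$ with $l > i_a$. Let $\lambda_a$ be their number, so that $\lambda_1 \geq \dots \geq \lambda_j \geq 0$. Put
$$ \theta_I := \max \{ \lambda_a + a : \lambda_a > 0 \}, $$
with $\theta_I := 0$ if all the $\lambda_a$ vanish.

\begin{lemma} \label{lem:QSum}
Let $Y = \diag(y_1,\dots,y_n)$ with $y_1 \geq \dots \geq y_n > 0$. Put
$$ y_I := \prod_{i \in I} y_i, \qquad \Pi_I := \prod_{i \in I} \ \prod_{l \notin I,\ l > i} (y_i/y_l)^{1/2}. $$
Then for $2\sigma > \theta_I$ we have
$$ \sum_{\mathcal V \text{ of type } I} \det(QYQ^t)^{-\sigma} \ll_{\sigma} y_I^{-\sigma}\, \Pi_I. $$
\end{lemma}
\begin{proof}
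Let $M$ be the rational $j \times (n-j)$ matrix formed by the non-pivot columns of the echelon basis. The lattice $\mathcal V \cap \Z^n$ has index $\nu(M)$ in the lattice spanned by that basis. Therefore
$$ \det(QYQ^t) = \nu(M)^2\, y_I \det(1+\widetilde M \widetilde M^t), \qquad \widetilde M_{al} := M_{al} (y_l/y_{i_a})^{1/2}. $$

First fix $M$ modulo $1$. Then $\widetilde M$ runs over a translate of a rectangular lattice of covolume $\Pi_I^{-1}$, all of whose sides are at most $1$. A bounded change of $\widetilde M$ changes $\det(1+\widetilde M \widetilde M^t)$ by a bounded factor. So the sum of $\det(1+\widetilde M \widetilde M^t)^{-\sigma}$ over this translate is
$$ \ll_\sigma \Pi_I \int \det\Big( 1 + \sum_a r_a^t r_a \Big)^{-\sigma} \ud r_1 \cdots \ud r_j, $$
where the rows $r_a$ range over nested coordinate subspaces $\R^{\lambda_1} \supset \R^{\lambda_2} \supset \cdots$. Let $S$ be the $\lambda_1 \times \lambda_1$ matrix $1+\sum_{a \geq 2} r_a^tr_a$. If $2\sigma > \lambda_1$, the integral over $r_1$ is
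$$ (\det S)^{-\sigma} \int (1+r_1S^{-1}r_1^t)^{-\sigma} \ud r_1 \ll_\sigma (\det S)^{-(\sigma-\frac12)}. $$
By induction the full integral converges provided $2\sigma > \lambda_a+a-1$ whenever $\lambda_a>0$.

It remains to sum $\nu(M)^{-2\sigma}$ over $M$ modulo $1$. Let $\mathcal G_a \subset (\Q/\Z)^{\lambda_a}$ be the group generated by the rows $a, \dots, j$ of $M$, with $\mathcal G_{j+1} = 0$. Let $m_a := [\mathcal G_a : \mathcal G_{a+1}]$. Then $\nu(M) = m_1 \cdots m_j$, and $m_a=1$ if $\lambda_a=0$. Row $a$ multiplied by $m_a$ lies in $\mathcal G_{a+1}$. So once $m_a$ and the later rows are given, there are at most $m_a^{\lambda_a} m_{a+1} \cdots m_j$ choices for row $a$. We obtain
$$ \sum_{M \bmod 1} \nu(M)^{-2\sigma} \leq \prod_{a:\ \lambda_a>0} \ \sum_{m \geq 1} m^{\lambda_a+a-1-2\sigma}, $$
which is finite for $2\sigma > \theta_I$.
\end{proof}

\subsection{Sublattices of Bounded Determinant}

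\begin{proposition} \label{prop:DetCount}
Let $n \geq 2$. For all real $K \geq 2$ and $D \geq 1$, and all $Z \in \HH$, we have
$$ E_1^{\delta}(Z; D^{1/n}/K) \ll D^{\epsilon}\, \Psi(K,D) \left( 1 + \frac{H(Z)}{K} \right)^{n^2}. $$
\end{proposition}
\begin{proof}
(I) \emph{Reduction to a diagonal point.} We may assume $\epsilon \leq 1/2$. Let $x = 1+H(Z)/K$. Replacing $(K,D)$ by $(xK,x^nD)$ does not change $D^{1/n}/K$, and it multiplies $D^\epsilon \Psi(K,D)$ by at most $x^{n^2}$. So we may assume $H(Z) \leq K$.

By $\Gamma$-invariance we may take $Z$ in Siegel's fundamental domain \cite[\S 3]{Kl90}. There $X$ is bounded, $Y$ is comparable to its diagonal part, and $Y \gg 1_n$. Hence $|\cdot|_Z \asymp |\cdot|_{iY}$, and the entries of $Y$ are $O(H(Z))$. After permuting the coordinates and changing the norm by a bounded factor, we may therefore assume
\begin{equation} \label{eq:Simplex}
Z = iY, \qquad Y = \diag(y_1,\dots,y_n), \qquad K \geq y_1 \geq \dots \geq y_n \geq 1.
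\end{equation}
By \eqref{eq:DetG} we must count the pairs $(\mathcal V,R)$ with
$$ \nu(R)^2 |\det(iQYQ^t+R)|^2 \ll B := D K^{-n} \det Y. $$
Note that $B \leq D$. The subspace $\mathcal V = 0$ contributes at most $1$.

\noindent (II) \emph{One cell.} Fix a type $I$ with $j = |I| \geq 1$, and put
$$ s := \max \left( \frac{j+1}{2}, \frac{\theta_I+j+1}{4} \right). $$
The number of admissible pairs of type $I$ is
$$ \ll B^{s+\epsilon} \sum_{\mathcal V \text{ of type } I} \ \sum_R \left( \nu(R) |\det(iQYQ^t+R)| \right)^{-2s-2\epsilon}. $$
We apply Lemma \ref{lem:RSum} with $M = QYQ^t$, and then Lemma \ref{lem:QSum} with $\sigma = 2s+2\epsilon-(j+1)/2$. This bounds the number by $O(D^\epsilon \Theta)$, where
$$ \Theta := (DK^{-n} \det Y)^{s} \, y_I^{\frac{j+1}{2}-2s} \, \Pi_I. $$

\noindent (III) \emph{The worst point.} The function $\log \Theta$ is affine in the $\log y_i$. So on the simplex \eqref{eq:Simplex} it is largest at a vertex, where $y_i = K$ for $i \leq m$ and $y_i = 1$ for $i>m$, for some $0 \leq m \leq n$. Let $f := |I \cap [1,m]|$ and $b := n-m+f$. Exactly $b-j$ indices $l>m$ lie outside $I$. Hence $0 \leq f \leq j \leq b \leq n$, and at this vertex $y_I = K^f$ and $\Pi_I = K^{f(b-j)/2}$. Thus $\Theta \leq \Theta_0(s)$, where
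$$ \Theta_0(u) := (D/K^{b+f})^{u} K^{f(b+1)/2}. $$

We locate $s$. If $a>f$, then $\lambda_a \leq b-j$, so $\lambda_a+a \leq b$. If $a \leq f$, then $\lambda_a+a \leq n-j+f$. Consequently either
$$ \frac{j+1}{2} \leq s \leq \frac{b+1}{2}, \qquad \text{or} \qquad f \geq 1 \ \text{ and } \ \frac{b+1}{2} \leq s \leq \frac{n+f+1}{4}. $$
Since $\Theta_0$ is monotone, it suffices to bound it at the three endpoints. Define
$$ \alpha_j := (D/K^j)^{\frac{j+1}{2}}, \qquad \beta_f := K^{\frac{f(f+1)}{2}} (D/K^{2f})^{\frac{n+f+1}{4}} = D^{\frac{n+1}{4}} (D/K^{2n})^{\frac{f}{4}}. $$
A direct computation gives
\begin{gather*}
\Theta_0\left( \tfrac{j+1}{2} \right) = \alpha_j K^{-\frac{(b-j)(j+1-f)}{2}} \leq \alpha_j, \qquad \Theta_0\left( \tfrac{b+1}{2} \right) = \alpha_b, \\
\Theta_0\left( \tfrac{n+f+1}{4} \right) = \beta_f K^{-\frac{(b-f)(n+1-f)}{4}} \leq \beta_f.
\end{gather*}

\noindent (IV) \emph{Comparison with $\Psi$.} We have $\Psi(K,D) = 1+\alpha_1+\beta_1+\alpha_n$. The $\beta_f$ form a geometric progression with $\beta_{n+1} = \alpha_n$. So $\beta_f \leq \max(\beta_1,\alpha_n)$ for $1 \leq f \leq n$.

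It remains to treat $\alpha_j$ for $2 \leq j \leq n-1$. If $D \leq K^j$, then $\alpha_j \leq 1$. If $D \geq K^{2j}$, then
$$ \alpha_j = K^{\frac{j(j+1)}{2}} (D/K^{2j})^{\frac{j+1}{2}} \leq \beta_j. $$
In the range $K^j \leq D \leq K^{2j}$ we claim that $\alpha_j \leq \beta_1$. The ratio is a monomial in $D$, so we need only check the endpoints. At $D = K^j$ we have $\alpha_j = 1 \leq \beta_1$, because $D \geq K^2$. At $D = K^{2j}$ we have $\alpha_j = \beta_j \leq \beta_1$, because $D \leq K^{2n}$.

So $\Theta \leq \Psi(K,D)$ for every type $I$. Summing over $I$ completes the proof.
\end{proof}

\subsection{Explicit Families}

The next bounds are uniform in the real part of $Z$. The constants in the conclusions may depend on the constants implied in the hypotheses.

\begin{proposition} \label{prop:Families}
Let $Z = X+iY \in \HH$ and $K \geq q$. There is a constant $C$ such that the following hold.

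\noindent (1) If $Y \asymp 1_n$ and $r \geq 1$, then $1+E_q^{\tau}(Z;r) \gg (qr)^{-\epsilon} r^d$.

\noindent (2) If $Y \asymp \diag(K,\dots,K,y)$ with $y \geq 1$, and $D \geq CKy$, then $1+E_q^{\delta}(Z;D^{1/n}/K) \gg q^{-\epsilon} y$.

\noindent (3) If $n \geq 2$, $Y \asymp K 1_n$ and $D \geq CK^2$, then $E_q^{\delta}(Z;D^{1/n}/K) \gg q^{-\epsilon} D^{(n+2)/4} K^{-n/2}$.
\end{proposition}
\begin{proof}
By M\"obius inversion, an interval of length $y$ contains $y\varphi(q)/q + O(q^{\epsilon})$ integers prime to $q$. In particular there is $1 \leq J \ll q^{\epsilon}$ such that every interval of length $J$ contains one.

\noindent (1) Let $p \nmid q$ be a prime. For $u \in \Z^n$ non-zero modulo $p$, let $\Lambda_u := \{ x \in \Z^n : xu^t \equiv 0 \bmod p \}$. This lattice depends only on the line spanned by $u$ modulo $p$, and there are at least $p^{n-1}$ such lines. Its dual is $\Z^n + \Z u/p$.

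Suppose the dual contains a non-zero vector $u'/p$ of length less than $p^{-1/n}/6$. Then $u'$ spans the same line modulo $p$ as $u$. The number of non-zero integral $u'$ of length less than $p^{1-1/n}/6$ is at most $2^{-n}p^{n-1}$. So for at least $p^{n-1}/2$ lines the dual has no such vector. For these lines Mahler's transference theorem \cite[Chapter VIII]{Ca59} shows that $\Lambda_u$ has a basis of vectors of length $O(p^{1/n})$.

For each of these lines fix a generator $u$. For each $a \in \{1,\dots,p-1\}$ we choose
$$ R \in \frac{a}{p} u^tu + \Sym_n(\Z) $$
such that the entries of $X+R$ are $O(J)$ and $\det R$ is a unit modulo $q$. To do so, first choose the off-diagonal entries. Then choose the diagonal entries one after another, making each leading principal minor a unit modulo $q$. This is possible within any interval of length $J$, because each such minor is an affine function of its last diagonal entry, whose slope is the previous minor.

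We have $\nu(R) = p$, so $L(1_n,R) = \{ (x,xR) : x \in \Lambda_u \}$ lies in $\cL_q$. Moreover $|(x,xR)|_Z \ll J|x|$, whence $\tau(G_Z(L(1_n,R))) \ll J^2p^{2/n}$. The class of $R$ modulo $1$ determines $p$, the line and $a$. So these lattices are distinct, and each $p$ gives $\gg p^n$ of them.

Let $p$ range over $(P,2P]$, where $P$ is a small constant multiple of $(r/J^2)^{n/2}$. If $P$ exceeds a large constant multiple of $q^{\epsilon}$, then $\gg P/\log P$ of these primes do not divide $q$. We get
$$ E_q^\tau(Z;r) \gg P^{n+1}/\log P \gg (r/J^2)^d/\log P. $$
Otherwise $r \ll q^{O(\epsilon)}$, and the claim is trivial. In both cases (1) follows after renaming $\epsilon$.

\noindent (2) and (3). Let $Q \in \Z^n$ be a primitive vector, taken up to sign, and let $m$ be an integer prime to $q$. By Lemma \ref{lem:Coord} the lattices $L(Q,m)$ are distinct elements of $\cL_q$, and
$$ \det G_Z(L(Q,m)) = \frac{(QXQ^t+m)^2 + (QYQ^t)^2}{\det Y}. $$
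For (2) take $Q = (0,\dots,0,1)$ and $|QXQ^t+m| \leq y$. Then the determinant is $O(Ky/K^n)$, and the bound follows from the count of integers prime to $q$.

For (3) put $U := (D/CK^2)^{1/4} \geq 1$. Take $|Q| \leq U$ and $|QXQ^t+m| \leq KU^2$. The determinant is $O(K^2U^4/K^n)$, which is at most $D/K^n$ when $C$ is large. There are $\gg U^n$ choices of $Q$, as $n \geq 2$. For each of them there are $\gg KU^2 \varphi(q)/q$ choices of $m$, as $KU^2 \geq q$. Finally $KU^{n+2} \asymp D^{(n+2)/4}K^{-n/2}$.
\end{proof}

\section{The Mass of a Cusp Form}

From now on we also use the modular setting of \S \ref{sec:Mod}, with $k \geq n+1$ and $K = kq$.

\subsection{Unfolding}

For $T \in \cT$ consider the random matrix $G_T := K^{-1} T^{1/2} V^{-1} T^{1/2}$. It satisfies
\begin{equation} \label{eq:GT}
\frac{T}{K \lambda_{\max}(V)} \leq G_T \leq \frac{T}{K \lambda_{\min}(V)}.
\end{equation}

\begin{lemma} \label{lem:Unfold}
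Let $\psi \geq 0$ be a measurable $\GL_n(\Z)$-invariant function on $\cP_n$. Let $g(Z) = \sum_{T>0} a_g(T)e(\tr TZ)$ be holomorphic on $\HH$, with $|a_g(T)|$ depending only on the class of $T$. Define $\rho_g$, $g^\flat$ and $\Phi_g$ as for cusp forms. Then
\begin{equation} \label{eq:Unfold1}
\int_{\Gamma^0_\infty \backslash \HH} \Phi_g(Z) \psi(Y^{-1}) \ud\mu = \sum_{T \in \cT} |\rho_g(T)|^2 \, \EE\, \psi(G_T).
\end{equation}
In particular, for $F \in S_k(q,\chi)$ we have
\begin{equation} \label{eq:Unfold2}
\int_{\Gamma^0(q) \backslash \HH} \Phi_F(Z) \sum_{L \in \cL_q} \psi(G_Z(L)) \ud\mu = \sum_{T \in \cT} |\rho_F(T)|^2 \, \EE\, \psi(G_T).
\end{equation}
\end{lemma}
\begin{proof}
Replace $Z$ by $qZ$ and apply Parseval's identity in $X$. Then unfold the sum over each class against $\GL_n(\Z) \backslash \cP_n$, remembering that $\pm 1$ acts trivially. The left hand side of \eqref{eq:Unfold1} becomes
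$$ \sum_{T \in \cT} \frac{2|a_g(T)|^2}{|\Aut(T)|} \int_{\cP_n} e^{-4\pi \tr TY} (\det Y)^{k-n-1} \psi((qY)^{-1}) \ud Y. $$
The substitution $Y = (4\pi)^{-1} T^{-1/2} W T^{-1/2}$ turns the integral into $\Gamma_n(\ell) \det(4\pi T)^{-\ell}\, \EE\, \psi(G_T)$. This proves \eqref{eq:Unfold1}. By \eqref{eq:Gram}, the left hand side of \eqref{eq:Unfold2} unfolds to that of \eqref{eq:Unfold1} with $g=F$.
\end{proof}

\begin{corollary} \label{cor:Sandwich}
For $F \in S_k(q,\chi)$, $h \in \{\tau,\delta\}$ and $N, A>0$ we have
\begin{align}
\sum_{T \in \cT,\ h(T) \leq N} |\rho_F(T)|^2 &\leq 2 \int_{\Gamma^0(q) \backslash \HH} \Phi_F(Z) E_q^h(Z;\kappa N/K) \ud\mu, \label{eq:Upper} \\
\int_{\Gamma^0(q) \backslash \HH} \Phi_F(Z) E_q^h(Z;N/K) \ud\mu &\ll_A \sum_{T \in \cT} |\rho_F(T)|^2 \left( 1+\frac{h(T)}{N} \right)^{-A}. \label{eq:Lower}
\end{align}
\end{corollary}
\begin{proof}
Apply \eqref{eq:Unfold2} to the indicator function of $\{ h \leq r\}$. If $h(T) \leq N$, then $\PP(h(G_T) \leq \kappa N/K) \geq 1/2$ by \eqref{eq:GT} and \eqref{eq:kappa}. This gives \eqref{eq:Upper}. If $h(G_T) \leq N/K$, then $\lambda_{\max}(V) \geq h(T)/N$ by \eqref{eq:GT}. So Lemma \ref{lem:Wishart} (2) gives \eqref{eq:Lower}.
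\end{proof}

\subsection{Mass in the Cusps}

The count of Proposition \ref{prop:DetCount} grows with the height. We show that no cusp form has much mass above height $K$.

\begin{proposition} \label{prop:Cusp}
For every $A>0$ and every $F \in S_k(q,\chi)$ we have
$$ \int_{\Gamma^0(q) \backslash \HH} \Phi_F(Z) \left( 1+\frac{H(Z)}{K} \right)^A \ud\mu \ll_A \|F\|^2. $$
\end{proposition}
\begin{proof}
For $u>0$ let $M_u(Z)$ be the number of pairs $\pm v$ of primitive vectors of $\Z^{2n}$ with $|v|_Z^{-2} \geq u$. Put
$$ \mathcal I(u) := \int_{\Gamma^0(q) \backslash \HH} \Phi_F M_u \ud\mu. $$
We first prove that
\begin{equation} \label{eq:Doubling}
\mathcal I(2u) \leq 2^k e^{-4\pi u/q}\, \mathcal I(u).
\end{equation}

Let $v_0 = (0,e_1)$ and $w(Z) := |v_0|_Z^{-2} = 1/(Y^{-1})_{11}$. Then $\det Y = w \det Y'$, where $Y'$ is the lower right block of $Y$ of size $n-1$. Every primitive vector has the form $v_0\gamma^{-1}$ with $\gamma \in \Gamma$. Unfolding each $\Gamma^0(q)$-orbit of pairs $\pm v$ writes $\mathcal I(u)$ as a finite sum of integrals
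$$ \mathcal I_\gamma(u) = \int_{\Gamma_\gamma \backslash \{ w \geq u \}} \phi(Z)\, w^{k-n-1} \ud\mu'. $$
Here $\Gamma_\gamma$ is the stabilizer of $\pm v_0$ in $\gamma^{-1}\Gamma^0(q)\gamma$, and
$$ \phi(Z) := w^{-k}\Phi_F(\gamma Z) = |(F^\flat|_k \gamma)(Z)|^2 (\det Y')^k, \qquad \ud\mu' := w^{n+1} \ud\mu = (\det Y')^{-n-1} \ud X \ud Y. $$
The functions $w$ and $\phi$ and the measure $\mu'$ are $\Gamma_\gamma$-invariant.

For $\im \zeta \geq 0$, let $\mathfrak t_\zeta Z$ be the point obtained by adding $\zeta$ to the entry $Z_{11}$. For real $\zeta$ this map is a transvection along $v_0$, so it commutes with $\Gamma_\gamma$. By holomorphy the same is true for complex $\zeta$. It preserves $Y'$ and $\mu'$, and it increases $w$ by $\im \zeta$. We may therefore replace $\phi$ in $\mathcal I_\gamma(u)$ by
$$ \overline\phi(Z) := \frac1q \int_0^q \phi(\mathfrak t_xZ) \ud x. $$
Now $F^\flat|_k\gamma$ is a cusp form for the principal congruence subgroup of level $q$. So its Fourier expansion in $Z_{11}$ involves only $e(mZ_{11}/q)$ with $m \geq 1$. Parseval's identity gives $\overline\phi(\mathfrak t_{iu}Z) \leq e^{-4\pi u/q} \overline\phi(Z)$. Hence
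$$ \mathcal I_\gamma(2u) = \int_{\Gamma_\gamma \backslash \{ w \geq u \}} \overline\phi(\mathfrak t_{iu}Z) (w+u)^{k-n-1} \ud\mu' \leq 2^k e^{-4\pi u/q}\, \mathcal I_\gamma(u), $$
which proves \eqref{eq:Doubling}. For $u \geq K$ it implies $\mathcal I(2u) \leq e^{-u/K} \mathcal I(u)$.

We may assume $A \geq n$. Let $U = CK$, with $C \geq 1$ to be chosen, and put
$$ \mathcal M := \int_{\Gamma^0(q) \backslash \HH} \Phi_F \cdot (1+H/U)^A \ud\mu. $$
This is finite, because cusp forms decay exponentially on Siegel's fundamental domain at every cusp. Packing balls gives
$$ M_U \leq (1+2\sqrt{H/U})^{2n} \ll (1+H/U)^n, $$
so $\mathcal I(U) \ll \mathcal M$. On the set where $H \geq 2^jU$ we have $M_{2^jU} \geq 1$. Splitting dyadically according to the size of $H$, we find
$$ \mathcal M \leq 3^A \|F\|^2 + \sum_{j \geq 1} (1+2^{j+1})^A\, \mathcal I(2^jU) \leq 3^A \|F\|^2 + O\Big( \mathcal M \sum_{j \geq 1} (1+2^{j+1})^A e^{-(2^j-1)C} \Big). $$
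If $C$ is large in terms of $n$ and $A$, the last term is at most $\mathcal M/2$. The proposition follows.
\end{proof}

\section{Large Sieve Inequalities}

A matrix and its adjoint have the same norm. Hence for every finite $\cS \subset \cT$
\begin{equation} \label{eq:Dual}
\Delta(\cS) = \sup \Big\{ \sum_{T \in \cS} |\rho_F(T)|^2 : F \in S_k(q,\chi),\ \|F\| \leq 1 \Big\}.
\end{equation}

\subsection{Upper Bounds}

\begin{proof}[Proof of Theorem \ref{thm:Trace} (1)]
For $T \in \cT$ we have $\tau(T) = \tr T$. By \eqref{eq:Upper} and Proposition \ref{prop:Spacing},
$$ \sum_{\tr T \leq N} |\rho_F(T)|^2 \ll (1+\kappa N/K)^d \|F\|^2. $$
We conclude by \eqref{eq:Dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Det} (1)]
Apply \eqref{eq:Upper} with $h = \delta$ and $N = D^{1/n}$, and then Proposition \ref{prop:DetCount} with $\kappa^nD$ in place of $D$. We get
$$ \sum_{\det T \leq D} |\rho_F(T)|^2 \ll D^{\epsilon}\, \Psi(K,D) \int_{\Gamma^0(q) \backslash \HH} \Phi_F \cdot (1+H/K)^{n^2} \ud\mu. $$
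The integral is $O(\|F\|^2)$ by Proposition \ref{prop:Cusp}.
\end{proof}

\subsection{Poincar\'e Series}

\begin{proof}[Proof of Theorem \ref{thm:Orth}]
Write $\|b\|^2 = \sum_T |b_T|^2$. Let $g$ be the Fourier series whose coefficients are constant on classes, with $\rho_g(T) = \overline{b_T}$ for $\tr T \leq N$, and $\rho_g(T) = 0$ for the other $T \in \cT$. Since $\chi(-1) = (-1)^k$, we can form the Poincar\'e series
$$ P := \sum_{\gamma \in \Gamma^0_\infty \backslash \Gamma^0(q)} \overline{\chi}(\det D_\gamma) \, g^\flat|_k\gamma. $$
By \eqref{eq:H} we have $k>2n$, so it converges absolutely and is a cusp form (see \cite[\S 6]{Kl90}). The computation in Lemma \ref{lem:Unfold} gives $\langle F^\flat, P \rangle = \sum_T b_T\rho_F(T)$ for all $F \in S_k(q,\chi)$. So the left hand side of the theorem is $\|P\|^2$, the norm being taken on $\Gamma^0(q) \backslash \HH$.

We cut $g^\flat$ into pieces. Let $g_0$ be its restriction to the set $\tau(Y^{-1}) < 1$. For $j \geq 1$ let $g_j$ be its restriction to the set $2^{j-1} \leq \tau(Y^{-1}) < 2^j$. Each $g_j$ is extended by zero to $\HH$. Let $P_j$ be the Poincar\'e series formed from $g_j$, so that $P = \sum_j P_j$. Write $\|g_j\|$ for the Petersson norm on $\Gamma^0_\infty \backslash \HH$.

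By \eqref{eq:Unfold1} we have $\sum_{j \geq 0} \|g_j\|^2 = \|b\|^2$. For $j \geq 1$, we use \eqref{eq:Unfold1}, \eqref{eq:GT} and Lemma \ref{lem:Wishart} (1) with $m = d+1$ to get
$$ \|g_j\|^2 \leq \PP\left( \lambda_{\min}(V) \leq 2^{1-j}N/K \right) \|b\|^2 \ll (2^{-j}N/K)^{d+1} \|b\|^2. $$
In particular $\|g_0\|^2 = (1+O((N/K)^{d+1})) \|b\|^2$.

By \eqref{eq:Gram}, the term of $P_j(Z)$ indexed by $\gamma$ vanishes unless $\tau(G_Z(L_\gamma)) < 2^j$. Proposition \ref{prop:Spacing} shows that at every point $P_0$ has at most one non-zero term, and $P_j$ has $O(2^{jd})$ of them. Unfolding, after the Cauchy--Schwarz inequality when $j \geq 1$, we obtain
$$ \|P_0\| = \|g_0\|, \qquad \|P_j\| \ll 2^{jd/2} \|g_j\| \ll 2^{-j/2} (N/K)^{\frac{d+1}{2}} \|b\| \quad (j \geq 1). $$
Summing over $j$ gives $\|P\| = (1+O((N/K)^{(d+1)/2})) \|b\|$, and the theorem follows since $N \leq K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Interp}]
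Choose $c < 1/\kappa$ so small that the error term in Theorem \ref{thm:Orth} is at most $1/2$ for $N = cK$. Then no non-trivial linear combination of the functionals $F \mapsto \rho_F(T)$ with $\tr T \leq cK$ vanishes on $S_k(q,\chi)$.
\end{proof}

\subsection{Lower Bounds}

We assume \eqref{eq:H}, and we keep the constant $c$ just chosen. We also assume $cK \geq 2n$. By Theorem \ref{thm:Orth} and \eqref{eq:Dual}, for every $T_0 \in \cT$ with $\tr T_0 \leq cK$ there is a form $F$ with
\begin{equation} \label{eq:Peak}
\|F\| = 1, \qquad |\rho_F(T_0)|^2 \geq \tfrac12.
\end{equation}
Write $\Delta_h(N) := \Delta(\{T \in \cT : h(T) \leq N\})$. Taking $T_0 = 1_n$ gives
\begin{equation} \label{eq:One}
\Delta_h(N) \geq \tfrac12 \qquad \text{for } N \geq h(1_n).
\end{equation}

\begin{lemma} \label{lem:Transfer}
Let $N \geq h(1_n)$ and $N_0 := N(KN)^{-\epsilon}$. Let $T_0 \in \cT$ satisfy $\tr T_0 \leq cK$. Suppose that
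$$ 1+E_q^h(X+iY;N_0/K) \geq M $$
for all $X$, and all $Y$ with $\kappa^{-1}T_0/K \leq Y^{-1} \leq \kappa T_0/K$. Then $\Delta_h(N) \gg M$.
\end{lemma}
\begin{proof}
By \eqref{eq:One} we may assume $M \geq 2$. Let $\psi$ be the indicator function of the set of matrices equivalent to some $G$ with $\kappa^{-1}T_0/K \leq G \leq \kappa T_0/K$. On this set $\tau \leq \kappa c < 1$. By Proposition \ref{prop:Spacing}, the sum $\sum_{L \in \cL_q} \psi(G_Z(L))$ therefore equals $0$ or $1$. When it equals $1$, the point $Z$ is $\Gamma^0(q)$-equivalent to a point covered by the hypothesis. Hence for all $Z$
$$ E_q^h(Z;N_0/K) \geq \frac M2 \sum_{L \in \cL_q} \psi(G_Z(L)). $$
We integrate against $\Phi_F$, with $F$ as in \eqref{eq:Peak}. By \eqref{eq:Unfold2}, \eqref{eq:GT} and \eqref{eq:kappa}, the right hand side contributes at least $M/8$. By \eqref{eq:Lower} and \eqref{eq:Dual}, the left hand side contributes
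$$ \ll_A \Delta_h(N) + \sum_{j \geq 0} \left( 2^j (KN)^{\epsilon} \right)^{-A} \Delta_h(2^{j+1}N). $$
The upper bounds already proved give $\Delta_h(N') \ll N'^{O(1)}$ for $N' \geq 1$. So the last sum is $O(1)$ when $A$ is large in terms of $n$ and $\epsilon$, and it is absorbed by \eqref{eq:One}.
\end{proof}

The matrices $T_0$ used below are diagonal. Such matrices have least trace in their classes, and we may assume that they belong to $\cT$.

\begin{proof}[Proof of Theorem \ref{thm:Trace} (2)]
Let $N_0 = N(KN)^{-\epsilon}$. If $N_0 \leq K$, the claim follows from \eqref{eq:One} after renaming $\epsilon$. Otherwise apply Lemma \ref{lem:Transfer} with $h=\tau$ and $T_0 = \lfloor cK/n \rfloor 1_n$. The matrices $Y$ in question satisfy $Y \asymp 1_n$. So Proposition \ref{prop:Families} (1) gives $\Delta_{\tr}(N) \gg (qN)^{-\epsilon} (N_0/K)^d$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Det} (2)]
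We obtain each term of \eqref{eq:Psi} up to a factor $(KD)^{O(\epsilon)}$. The first term comes from \eqref{eq:One}. The last comes from Theorem \ref{thm:Trace} (2), because $\det T \leq (\tr T/n)^n$ gives $\Delta_{\det}(D) \geq \Delta_{\tr}(nD^{1/n})$.

For the two middle terms we use Lemma \ref{lem:Transfer} with $h = \delta$ and $N = D^{1/n}$. Put $D_0 := N_0^n$. It suffices to show that
$$ \Delta_{\det}(D) \gg q^{-\epsilon} \left( \frac{D_0}{K} + \frac{D_0^{(n+2)/4}}{K^{n/2}} \right). $$
The ratio of the second summand to the first is $(D_0/K^2)^{(n-2)/4}$. Let $C$ be as in Proposition \ref{prop:Families}. We distinguish three ranges.

\noindent (I) $D_0 \leq 2CK/c$. Both summands are $O(1)$, and \eqref{eq:One} suffices.

\noindent (II) $2CK/c < D_0 \leq CK^2$. Here the first summand dominates. Put $t := \lceil CK^2/D_0 \rceil$ and $T_0 := \diag(1,\dots,1,t)$. Then $\tr T_0 \leq n + cK/2 \leq cK$. The matrices $Y$ in question satisfy $Y \asymp \diag(K,\dots,K,y)$ with $y = K/t$. We have $y \asymp D_0/K$ and $CKy \leq D_0$. So Proposition \ref{prop:Families} (2) gives $\Delta_{\det}(D) \gg q^{-\epsilon} D_0/K$.

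\noindent (III) $D_0 > CK^2$. Here the second summand dominates. Take $T_0 = 1_n$, so that $Y \asymp K1_n$. Proposition \ref{prop:Families} (3) gives $\Delta_{\det}(D) \gg q^{-\epsilon} D_0^{(n+2)/4}K^{-n/2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bl19} V. Blomer, \emph{Spectral summation formula for $\mathrm{GSp}(4)$ and moments of spinor $L$-functions}, J. Eur. Math. Soc. 21 (2019), 1751--1774.

\bibitem{BB19} V. Blomer and J. Buttcane, \emph{Global decomposition of $\GL(3)$ Kloosterman sums and the spectral large sieve}, J. Reine Angew. Math. 757 (2019), 51--88.

\bibitem{BR88} S. B\"ocherer and S. Raghavan, \emph{On Fourier coefficients of Siegel modular forms}, J. Reine Angew. Math. 384 (1988), 80--101.

\bibitem{Ca59} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{Da24} S. Das, \emph{$L^\infty$-sizes of the spaces Siegel cusp forms of degree $n$ via Poincar\'e series}, arXiv:2406.19335.

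\bibitem{DS12} S. Das and J. Sengupta, \emph{Nonvanishing of Siegel--Poincar\'e series}, Math. Z. 272 (2012), 869--883.

\bibitem{FDH26} A. de Faveri, A. Dunn and J. Hoffstein, \emph{Non-orthogonality of the cubic and quartic large sieves via Rankin--Selberg}, arXiv:2607.07911.

\bibitem{DI82} J.-M. Deshouillers and H. Iwaniec, \emph{Kloosterman sums and Fourier coefficients of cusp forms}, Invent. Math. 70 (1982), 219--288.

\bibitem{Du95} W. Duke, \emph{The dimension of the space of cusp forms of weight one}, Int. Math. Res. Not. (1995), no. 2, 99--109.

\bibitem{DFI94} W. Duke, J. Friedlander and H. Iwaniec, \emph{Bounds for automorphic $L$-functions. II}, Invent. Math. 115 (1994), 219--239.

\bibitem{DK00} W. Duke and E. Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. 139 (2000), 1--39.

\bibitem{DR24} A. Dunn and M. Radziwi{\l}{\l}, \emph{Bias in cubic Gauss sums: Patterson's conjecture}, Ann. of Math. 200 (2024), 967--1057.

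\bibitem{Fe23} G. Felber, \emph{A restriction norm problem for Siegel modular forms}, arXiv:2308.13493.

\bibitem{FMT89} J. Franke, Yu. I. Manin and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.

\bibitem{Iw02} H. Iwaniec, \emph{Spectral Methods of Automorphic Forms}, 2nd ed., Amer. Math. Soc., 2002.

\bibitem{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{IL07} H. Iwaniec and X. Li, \emph{The orthogonality of Hecke eigenvalues}, Compos. Math. 143 (2007), 541--565.

\bibitem{Ki84} Y. Kitaoka, \emph{Fourier coefficients of Siegel cusp forms of degree two}, Nagoya Math. J. 93 (1984), 149--171.

\bibitem{Kl90} H. Klingen, \emph{Introductory Lectures on Siegel Modular Forms}, Cambridge Univ. Press, 1990.

\bibitem{KL19} A. Knightly and C. Li, \emph{On the distribution of Satake parameters for Siegel modular forms}, Doc. Math. 24 (2019), 677--747.

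\bibitem{KST11} E. Kowalski, A. Saha and J. Tsimerman, \emph{A note on Fourier coefficients of Poincar\'e series}, Mathematika 57 (2011), 31--40.

\bibitem{KST12} E. Kowalski, A. Saha and J. Tsimerman, \emph{Local spectral equidistribution for Siegel modular forms and applications}, Compos. Math. 148 (2012), 335--384.

\bibitem{Ma71} H. Maass, \emph{Siegel's Modular Forms and Dirichlet Series}, Lecture Notes in Math. 216, Springer, 1971.

\bibitem{TZ21} J. Thorner and A. Zaman, \emph{An unconditional $\GL_n$ large sieve}, Adv. Math. 378 (2021), 107529.

\bibitem{Ve06} A. Venkatesh, \emph{Large sieve inequalities for $\GL(n)$-forms in the conductor aspect}, Adv. Math. 200 (2006), 336--356.

\bibitem{Yo22} M. P. Young, \emph{An improved spectral large sieve inequality for $\SL_3(\Z)$}, Acta Arith. 204 (2022), 151--164.

\end{thebibliography}

\end{document}
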